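\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\IR{\mathbb{R}}
\def\cO{{\cal O}}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\cQ{{\cal Q}}
\def\cR{{\cal R}}

\begin{document}

\begin{center}
{\Large\bf Closing the Gap: Non-BPS Scaling Microstate Geometries without Axial Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We obtain the warp factors and bubble equations, in elementary form, for any number of almost-BPS supertubes at arbitrary positions in a multi-centered Taub-NUT space. We use them to determine when three supertubes form a scaling solution: the triangle of allowed charges familiar from BPS solutions is replaced by a larger hexagon. We then show that the ``gap'' found by Vasilakis and Warner, and the loss of solutions at large holonomy, are properties of their choice of charges. For every shape of the cluster and every value of the holonomy there are scaling solutions with positive charges, and we prove that these can be chosen to be globally free of closed time-like curves, however deep the throat.
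\end{abstract}

\tableofcontents

\section{Introduction}

A microstate geometry replaces the horizon of a black object by a smooth cap, and it imitates the black object best when the cap lies at the bottom of a long throat. In multi-centered solutions such throats arise through {\it scaling}, in which a cluster of centers shrinks to a point of the base. For BPS solutions this is well understood. The fields are known for arbitrary positions of the centers, the scaling of three centers is governed by triangle inequalities on the charges \cite{DM,BWW}, and there are analogous necessary conditions for more centers \cite{DP}.

Much less is known about almost-BPS solutions \cite{GK,BDGRW}, in which the holonomy of the base breaks the supersymmetry. The solution with collinear centers was found in \cite{BGRW}, where the non-collinear problem was left open. The obstacle is a Poisson equation with three point sources. Its solution was defined by an integral and studied asymptotically in \cite{Bossard}, and it was stated in \cite{BK} that the solution is elementary only when the three points are aligned. Later explicit work, such as \cite{BBHLM,ST}, has kept the centers on an axis.

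Vasilakis and Warner \cite{VW} studied the scaling of three collinear supertubes, one of each species, in Taub-NUT. They took equal dipole charges $\hat k$ and restricted the six electric charges by
\begin{equation}
Q_2^{(1)}=Q_2^{(3)}\,,\qquad Q_3^{(1)}=Q_1^{(2)}\,,\qquad Q_1^{(3)}=Q_3^{(2)}\,.\label{slice}
\end{equation}
For supertubes at radii $a_1>a_2>a_3$ they found that scaling solutions require
\begin{equation}
\Lambda\equiv\frac{h\,q\,\hat k^2}{(q+ha_3)^3}\le1\,,\qquad
\Big|\frac{a_2-a_3}{a_1-a_3}-\frac12\Big|\ge\sqrt{\frac{\Lambda}{2(1+\Lambda)}}\,,\label{gap}
\end{equation}
where $h$ and $q$ are the Taub-NUT parameters. This suggested that supersymmetry breaking opens a gap in the space of microstate geometries and ultimately destroys them.

Here we remove both the axial symmetry and the restriction on the charges. There are three results. First, the three-source Poisson equation does have an elementary solution, which is a rational function of the distances. This gives the exact bubble equations for arbitrary configurations of supertubes. Second, we find the conditions on the charges for three supertubes to scale. They are necessary, and they are sufficient away from borderline cases. Third, neither inequality in (\ref{gap}) survives for general charges, and the scaling solutions that violate them can be chosen to have no closed time-like curves (CTC's) anywhere. The global absence of CTC's is usually tested numerically, one solution at a time \cite{BWW,BGRW}. We prove it analytically and uniformly in the depth of the throat.

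Section \ref{system} recalls the almost-BPS equations and Section \ref{general} solves them for supertubes at arbitrary positions. In Section \ref{scaling} we fix the charges and ask whether the supertubes can scale. In Section \ref{charges} we fix the positions and solve for the charges. Section \ref{causal} treats global causality and Section \ref{concl} contains our conclusions. Two appendices supply the estimates used in Section \ref{causal}.

\section{The almost-BPS system}\label{system}

We work in five-dimensional ${\cal N}=2$ supergravity with two vector multiplets, in the conventions of \cite{VW}. The indices $I,J,K$ always denote a permutation of $1,2,3$. With $Z=(Z_1Z_2Z_3)^{1/3}$, the scalars are $Z/Z_I$ and
\begin{equation}
ds_5^2=-Z^{-2}(dt+k)^2+Z\big[V^{-1}(d\psi+A)^2+V\,d\vec x\cdot d\vec x\,\big]\,,\qquad k=\mu\,(d\psi+A)+\omega\,,
\end{equation}
\begin{equation}
A^{(I)}=-Z_I^{-1}(dt+k)+K^I(d\psi+A)+\xi^I\,.
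\end{equation}
The functions $V$ and $K^I$ are harmonic on $\IR^3$, with $\nabla\times A=\nabla V$ and $\nabla\times\xi^I=V\nabla K^I-K^I\nabla V$. The equations of motion hold if, away from the sources \cite{GK,BDGRW},
\begin{align}
\nabla^2Z_I&=V\,\nabla^2(K^JK^K)\,,\label{Zeq}\\
\nabla T+\nabla\times\omega&=W\equiv V\sum_IZ_I\nabla K^I\,,\qquad T\equiv V\mu\,.\label{keq}
\end{align}

We take
\begin{equation}
V=h+\sum_\alpha\frac{q_\alpha}{|x-y_\alpha|}\,,\qquad K^I=\sum_{i\in I}\frac{k_i}{r_i}\,,\qquad h,\,q_\alpha>0\,.
\end{equation}
The supertubes lie at distinct points $x_i$ away from the nuts $y_\alpha$, and $i\in I$ means that supertube $i$ is of type $I$. Such a supertube sources $K^I$, $Z_J$ and $Z_K$, and its local dipole charge is $\hat k_i=V(x_i)\,k_i\neq0$. We write $r_i=|x-x_i|$, $n_i=(x-x_i)/r_i$ and $r_{ij}=|x_i-x_j|$.

We call a type $I$ supertube regular if it obeys the standard conditions for smoothness in its own six-dimensional frame \cite{BBRW,BGRW,VW}:
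\begin{equation}
\lim_{r_i\to0}r_i\big(\mu-Z_IK^I\big)=0\,,\qquad
\lim_{r_i\to0}r_i^2\big(Z_JZ_K-VZ_I(K^I)^2\big)=0\,.\label{reg}
\end{equation}
These conditions are local. To exclude all CTC's it suffices that $t$ be a global time function \cite{BGL}. Since $g^{tt}=-(\cQ-|\omega|^2)/(ZV)$, with $\cQ\equiv VZ_1Z_2Z_3-T^2$, this holds if, everywhere,
\begin{equation}
Z_I>0\,,\qquad \cQ>|\omega|^2\,.\label{stable}
\end{equation}

\section{Supertubes at arbitrary positions}\label{general}

\subsection{The three-source Poisson equation}

By linearity it is enough to solve (\ref{Zeq}) for one nut and one pair of supertubes. Put the nut at the origin and let $r=|x|$ and $a_i=|x_i|$. We need a function $F$ with
\begin{equation}
\nabla^2F=\frac1r\,\nabla^2\varphi\,,\qquad\varphi\equiv\frac1{r_1r_2}\,.\label{Feq}
\end{equation}
Setting $F=\varphi/r+E$ turns this into $\nabla^2E=2r^{-3}\,x\cdot\nabla\varphi$.

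We now invert about the nut, $x'=x/r^2$, and use primes for quantities built from the inverted points:
\begin{equation}
r'=\frac1r\,,\qquad r_i'=\frac{r_i}{r\,a_i}\,,\qquad r_{12}'=\frac{r_{12}}{a_1a_2}\,,\qquad \varphi=\frac{r'^2\varphi'}{a_1a_2}\,.
\end{equation}
One has $x\cdot\nabla=-D'$, where $D'=x'\cdot\nabla'$, and $\nabla^2(r'f)=r'^5\nabla'^2f$ for any $f$. With $E=r'E'/(a_1a_2)$ the equation becomes
\begin{equation}
\nabla'^2E'=-2\,(D'+2)\,\varphi'\,.
\end{equation}
This can be integrated using Fock's logarithm from post-Newtonian theory \cite{Fock}. For $s=r_1+r_2+r_{12}$ one has $\nabla^2s=2(r_1+r_2)\varphi$ and $|\nabla s|^2=s\,(r_1+r_2-r_{12})\varphi$, so that $\nabla^2\log s=\varphi$. Since $\nabla'^2D'=(D'+2)\nabla'^2$, a solution is
\begin{equation}
E'=1-2D'\log s'\,.
\end{equation}

To undo the inversion, note that $s'=S/(r\,a_1a_2)$, where
\begin{equation}
S\equiv a_2\,r_1+a_1\,r_2+r_{12}\,r\,.
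\end{equation}
Using $2\,x\cdot\nabla r_i=(r^2+r_i^2-a_i^2)/r_i$ we obtain
\begin{equation}
E=\frac{2\,x\cdot\nabla\log S-1}{r\,a_1a_2}
=\frac1{r\,a_1a_2\,S}\Big[\frac{a_2(r^2-a_1^2)}{r_1}+\frac{a_1(r^2-a_2^2)}{r_2}+r_{12}\,r\Big]\,,\label{E}
\end{equation}
and adding $\varphi/r$ gives
\begin{equation}
F=\frac1S\Big[\frac{r_{12}}{r_1r_2}+\frac{r_{12}}{a_1a_2}+\frac r{a_1r_1}+\frac r{a_2r_2}\Big]\,.\label{F}
\end{equation}

This function is positive, is bounded at the nut and decays like $1/r$. It obeys $r_iF\to1/(a_ir_{12})$ as $r_i\to0$. By Liouville's theorem it is the only solution of (\ref{Feq}) with this behavior. Subtracting the two poles gives the bounded solution considered in \cite{Bossard,BK}, which is therefore elementary for all positions of the sources.

\subsection{The complete solution}

Let $F_\alpha^{jl}$ and $E_\alpha^{jl}$ denote (\ref{F}) and (\ref{E}) for the nut $y_\alpha$ and the points $x_j,x_l$. The warp factors are
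\begin{equation}
Z_I=1+\sum_{j\notin I}\frac{N_j^{(I)}}{r_j}+h\,K^JK^K+\sum_\alpha q_\alpha\!\!\sum_{j\in J,\,l\in K}\!\!k_jk_l\,F_\alpha^{jl}\,.\label{Z}
\end{equation}
Equivalently,
\begin{equation}
Z_I=VK^JK^K+\ell_I\,,\qquad \ell_I=1+\sum_{j\notin I}\frac{N_j^{(I)}}{r_j}+\cE_I\,,\qquad
\cE_I=\sum_\alpha q_\alpha\!\!\sum_{j\in J,\,l\in K}\!\!k_jk_l\,E_\alpha^{jl}\,.\label{ell}
\end{equation}
At a supertube of type $I$ one has
\begin{equation}
\lim_{r_i\to0}r_iZ_J=N_i^{(J)}+\hat k_i\,K^K(x_i)\,.\label{res}
\end{equation}
Equation (\ref{Zeq}) says that $\nabla Z_J-V\nabla(K^IK^K)+K^IK^K\nabla V$ is conserved, and by (\ref{res}) its flux out of $x_i$ is $-4\pi N_i^{(J)}$. The $N_i^{(J)}$ are thus the Page charges, in the gauge where the $K^I$ vanish at infinity. We take $(N_i^{(J)},\hat k_i)$ as the constituent charges.

The source $W$ in (\ref{keq}) is now an elementary function. It is locally integrable and falls off like $|x|^{-2}$, so the Helmholtz integrals
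\begin{equation}
T=\frac1{4\pi}\int d^3z\,\frac{W(z)\cdot(x-z)}{|x-z|^3}\,,\qquad
\omega=\frac1{4\pi}\int d^3z\,\frac{W(z)\times(x-z)}{|x-z|^3}\label{Helm}
\end{equation}
converge and solve (\ref{keq}). They are smooth away from the centers, and so $\omega$ has no Dirac strings.

Near a type $I$ supertube, $W$ is the sum of $\hat k_iZ_I(x_i)\nabla r_i^{-1}$, a bounded term, and terms of the form $c/r_i$ and $(c\cdot n_i)n_i/r_i$ with constant vectors $c$. The last terms have bounded potentials, because
\begin{equation}
\nabla(c\cdot n_i)=\frac{c-(c\cdot n_i)n_i}{r_i}\,,\qquad\nabla\times(c\times n_i)=\frac{c+(c\cdot n_i)n_i}{r_i}\,,
\end{equation}
and $c\times n_i$ is divergence-free. Hence $T=\hat k_iZ_I(x_i)/r_i+\cO(1)$ and $\omega=\cO(1)$, and the first condition in (\ref{reg}) holds automatically.

The same argument shows that $T$ and $\omega$ are bounded at a nut. There $Z_I$ and $k$ are bounded solutions of elliptic equations on the four-dimensional base with smooth sources, the gauge condition being $\nabla\cdot\omega=0$. They are therefore smooth, up to the usual orbifold identification.

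\subsection{The bubble equations}

Substituting (\ref{ell}) and (\ref{res}) into the second condition in (\ref{reg}) gives
\begin{equation}
\nu_i+N_i^{(J)}K^J(x_i)+N_i^{(K)}K^K(x_i)=k_i\,\ell_I(x_i)\,,\qquad\nu_i\equiv\frac{N_i^{(J)}N_i^{(K)}}{\hat k_i}\,.\label{bub0}
\end{equation}
For each nut, and each triple $i,j,l$ of supertubes of distinct types, let $a_i=|x_i-y_\alpha|$ and define the symmetric quantities
\begin{equation}
Y=\frac{q_\alpha\,k_ik_jk_l}{a_ia_ja_l}\,,\qquad S=a_i\,r_{jl}+a_j\,r_{il}+a_l\,r_{ij}\,.
\end{equation}
For $i\in I$ and $j\in J$, let $\Gamma_{ij}=k_iN_j^{(I)}-k_jN_i^{(J)}$. Inserting (\ref{E}) into (\ref{bub0}), we find that {\it the bubble equations for an arbitrary configuration are}
\begin{equation}
\sum_{j\notin I}\frac{G_{ij}}{r_{ij}}=b_i\,,\label{bub}
\end{equation}
{\it where}
\begin{equation}
G_{ij}=\Gamma_{ij}+\sum_{\alpha}\sum_{l\in K}\frac YS\,a_l\,(a_i^2-a_j^2)\,,\qquad
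b_i=\nu_i-k_i-\sum_\alpha\sum_{j\in J,\,l\in K}\frac YS\,a_i\,r_{jl}\,.\label{Gb}
\end{equation}
Since $G_{ij}$ is antisymmetric, the $b_i$ sum to zero. This is the exact radius relation
\begin{equation}
\sum_i\nu_i=\sum_ik_i+\sum_\alpha q_\alpha\,(K^1K^2K^3)(y_\alpha)\,.\label{radius}
\end{equation}

\subsection{The collinear limit}

Take one nut and place the supertubes on a ray from it. For $a_1>a_2$, comparing poles with the known collinear solution of (\ref{Feq}) \cite{BGRW} and using uniqueness gives
\begin{equation}
F=\frac1{a_1a_2}\Big(\frac r{r_1r_2}-\frac1{r_1}+\frac1{r_2}\Big)\,.
\end{equation}
With one supertube of each type, (\ref{Z}) then coincides with the warp factors of \cite{VW} provided that
\begin{equation}
\tfrac14\,Q_i^{(K)}=N_i^{(K)}-{\rm sign}(a_i-a_j)\,\frac{q\,k_ik_j}{a_ia_j}\,,\qquad i\in I\,,\ j\in J\,.\label{QN}
\end{equation}
Both sets of bubble equations come from (\ref{reg}), so they coincide as well.

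\section{Scaling solutions}\label{scaling}

From now on there are three supertubes, with supertube $i$ of type $i$ and indices taken modulo 3. The base may still have any number of nuts.

\subsection{The scaling equations}

Define the perimeter and the normalized edges of the cluster, together with the cyclic fluxes:
\begin{equation}
\lambda=r_{12}+r_{23}+r_{31}\,,\qquad e_i=\frac{x_i-x_{i+1}}\lambda\,,\qquad\gamma_i=\Gamma_{i,i+1}\,,\qquad\gamma=\gamma_1+\gamma_2+\gamma_3\,.
\end{equation}
Then $\sum e_i=0$, $\sum|e_i|=1$ and $|e_i|\le\frac12$. The equations (\ref{bub}) are equivalent to (\ref{radius}) together with
\begin{equation}
G_{i,i+1}=r_{i,i+1}\big(\tau+\tfrac13(b_i-b_{i+1})\big)\label{tau}
\end{equation}
for some real number $\tau$.

Let the cluster shrink while staying away from the nuts. Then
\begin{equation}
\frac{a_l\,(a_i^2-a_{i+1}^2)}S=2\,(x_1-y_\alpha)\cdot e_i+\cO(\lambda)\,,
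\end{equation}
and hence
\begin{equation}
G_{i,i+1}=\gamma_i-2\,\kappa\cdot e_i+\cO(\lambda)\,,\qquad\kappa\equiv k_1k_2k_3\,\nabla V(x_1)\,.
\end{equation}
Summing (\ref{tau}) gives $\tau\lambda=\gamma+\cO(\lambda)$. Eliminating $\tau$ leaves two independent equations,
\begin{equation}
\gamma_i=\gamma\,|e_i|+2\,\kappa\cdot e_i+\cO(\lambda)\,.\label{shape}
\end{equation}
The error is uniform over all shapes and all electric charges, as long as the $\nu_i$ are bounded. When no $e_i$ vanishes, the error is a smooth function of $(x_1,e_i,\lambda)$ up to $\lambda=0$. The radius relation becomes
\begin{equation}
\sum_i\nu_i=\cR(x_1)+\cO(\lambda)\,,\qquad
\cR(x)\equiv\frac{\hat k_1+\hat k_2+\hat k_3}V+\frac{\hat k_1\hat k_2\hat k_3}{V^3}\sum_\alpha\frac{q_\alpha}{|x-y_\alpha|^3}\,.\label{R}
\end{equation}

At $\lambda=0$, equation (\ref{shape}) places $\gamma_i$ between $(\gamma-2|\kappa|)|e_i|$ and $(\gamma+2|\kappa|)|e_i|$. Since $0\le|e_i|\le\frac12$, it follows that
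\begin{equation}
\min\big(0,\tfrac12\gamma-|\kappa|\big)\ \le\ \gamma_i\ \le\ \max\big(0,\tfrac12\gamma+|\kappa|\big)\,,\qquad i=1,2,3\,.\label{hex}
\end{equation}
At fixed $\gamma$ and $\kappa$ this region is the convex hull of the permutations of $(\frac12\gamma+|\kappa|,\,\frac12\gamma-|\kappa|,\,0)$, which is generically a hexagon.

\subsection{Filling the hexagon}

To prove a converse we use the description of polygons by unitary frames \cite{HK}. Take the third axis along $\kappa$, and for $U\in U(3)$ set
\begin{equation}
e_i=\Big({\rm Re}\,U_{i1}\bar U_{i2}\,,\ {\rm Im}\,U_{i1}\bar U_{i2}\,,\ \tfrac12\big(|U_{i1}|^2-|U_{i2}|^2\big)\Big)\,.\label{hopf}
\end{equation}
Then $|e_i|=\frac12(|U_{i1}|^2+|U_{i2}|^2)$, and unitarity implies that the $e_i$ form a closed triangle of unit perimeter. Moreover,
\begin{equation}
\gamma\,|e_i|+2\,\kappa\cdot e_i=H_{ii}\,,\qquad H=U\,{\rm diag}\big(\tfrac12\gamma+|\kappa|,\ \tfrac12\gamma-|\kappa|,\ 0\big)\,U^\dagger\,.
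\end{equation}
Solving (\ref{shape}) at $\lambda=0$ is thus reduced to the Schur--Horn problem of finding a Hermitian matrix with given spectrum and diagonal \cite{Horn}.

Order the eigenvalues as $\zeta_1\ge\zeta_2\ge\zeta_3$ and suppose that (\ref{hex}) holds strictly, so that $\zeta_3<\gamma_i<\zeta_1$. We need a solution $H$ that is {\it connected}, meaning that at least two of $H_{12},H_{13},H_{23}$ are non-zero. If the spectrum is $(\zeta',\zeta,\zeta)$, take $H_{ij}=\zeta\delta_{ij}+(\zeta'-\zeta)z_iz_j$ with $z_i^2=(\gamma_i-\zeta)/(\zeta'-\zeta)>0$.

If the eigenvalues are distinct we use the classical interlacing construction. Choose $\eta_1$ with
\begin{equation}
\max(\zeta_2,\,\gamma_1,\,\gamma_2,\,\gamma_1+\gamma_2-\zeta_2)<\eta_1<\min(\zeta_1,\,\gamma_1+\gamma_2-\zeta_3)\,.
\end{equation}
This interval is non-empty by the strict inequalities and $\sum\gamma_i=\sum\zeta_i$. With $\eta_2=\gamma_1+\gamma_2-\eta_1$ one has $\zeta_1>\eta_1>\zeta_2>\eta_2>\zeta_3$. Comparing characteristic polynomials shows that
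\begin{equation}
\begin{pmatrix}\eta_1&0&z_1\\0&\eta_2&z_2\\z_1&z_2&\gamma_3\end{pmatrix},\qquad
z_1^2=\frac{\prod_a(\eta_1-\zeta_a)}{\eta_2-\eta_1}>0\,,\qquad z_2^2=\frac{\prod_a(\eta_2-\zeta_a)}{\eta_1-\eta_2}>0\,,
\end{equation}
has the required spectrum. Since $\eta_2<\gamma_1<\eta_1$, a rotation of the first two coordinates through an angle in $(0,\frac\pi2)$ gives the required diagonal, and the result is connected.

The differential of $U\mapsto(H_{11},H_{22},H_{33})$ has rank less than two only if some real diagonal matrix $C$, not a multiple of the identity, satisfies ${\rm tr}\,(C[X,H])=0$ for all anti-Hermitian $X$. This means $[H,C]=0$, which is impossible for connected $H$. Also, $e_i=0$ would make a row of $H$ vanish. The triangle (\ref{hopf}) therefore has non-zero sides, and at this triangle the map $e\mapsto\gamma|e_i|+2\kappa\cdot e_i$ has rank two.

At $\lambda=0$ the radius relation involves the location of the cluster but not its shape. If $\nabla\cR\neq0$, the system (\ref{shape}), (\ref{R}) has a block-triangular Jacobian of rank three in the eight variables $(x_1,e)$. The implicit function theorem then gives exact solutions for all small $\lambda$. We conclude:

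\medskip
{\it If a sequence of regular solutions with convergent charges shrinks to a point $x_*$ that is not a nut, then the limiting charges obey $\sum\nu_i=\cR(x_*)$ and (\ref{hex}), evaluated at $x_*$. Conversely, suppose that $\sum\nu_i=\cR(x_*)$, that $\nabla\cR(x_*)\ne0$ and that (\ref{hex}) holds strictly. Then there is a six-dimensional family of regular solutions, with exactly these constituent charges, in which the supertubes can be made to shrink to $x_*$.}

\subsection{Comparison with BPS supertubes}

BPS supertubes with the same constituent charges obey (\ref{shape}) with $\kappa$ set to zero, and (\ref{hex}) then reduces to the usual triangle inequalities. For $\kappa\neq0$ the non-BPS region is strictly larger. When $\gamma>2|\kappa|$ it is
\begin{equation}
0\le\gamma_i\le\gamma_{i+1}+\gamma_{i+2}+2|\kappa|\,.
\end{equation}
When $|\gamma|<2|\kappa|$ it includes fluxes $\gamma_i$ of different signs, for which BPS supertubes never scale.

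With positive dipoles, the radial configurations of \cite{VW} have $e_3=\kappa/(2|\kappa|)$. They lie on the edge $\gamma_3=\gamma_1+\gamma_2+2|\kappa|$ of the hexagon. On this edge the term $2|\kappa|$ is absorbed by the change of variables (\ref{QN}), which explains why the collinear scaling condition takes the BPS form.

\section{Solving for the charges}\label{charges}

As in \cite{VW}, we now prescribe the positions and the dipole charges, $\hat k_i>0$, and solve for the electric charges. We keep all six of them:
\begin{equation}
u_i\equiv N_i^{(i-1)}\,,\qquad v_i\equiv N_i^{(i+1)}\,,\qquad \gamma_i=k_iu_{i+1}-k_{i+1}v_i\,,\qquad\nu_i=\frac{u_iv_i}{\hat k_i}\,.
\end{equation}

The right-hand side of (\ref{radius}) is positive, so we may choose any three positive $\nu_i$ with this sum. This fixes the $b_i$, and (\ref{tau}) then gives each $\gamma_i$ as an increasing linear function of $\tau$. Take $\tau$ large enough that all the $\gamma_i$ are positive. The remaining equations are
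\begin{equation}
u_{i+1}=\frac1{k_i}\Big(\gamma_i+\frac{k_{i+1}\hat k_i\,\nu_i}{u_i}\Big)\,,\qquad v_i=\frac{\hat k_i\nu_i}{u_i}\,.\label{cycle}
\end{equation}
Each map $u_i\mapsto u_{i+1}$ is continuous, positive and decreasing on $(0,\infty)$. The composition of the three has the same properties, and so it has exactly one fixed point. Therefore:

\medskip
{\it For any base, any positive dipole charges and any three distinct positions, the bubble equations have a three-parameter family of solutions with all six electric charges positive.}
\medskip

One can use $\gamma$ as a parameter in place of $\tau$. Let $\lambda\to0$ with the $e_i$, the ratios of the $\nu_i$, and $\gamma>2|\kappa|$ held fixed. By (\ref{shape}) the $\gamma_i$ tend to positive limits, and hence the fixed point of (\ref{cycle}) does too. Thus every shape and orientation occurs in a scaling solution with finite charges, whatever the holonomy.

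This conclusion does not depend on our use of Page charges. The collinear equations of \cite{VW} are
\begin{equation}
\sum_{j\ne i}\frac{\widehat\Gamma_{ij}}{r_{ij}}=\frac{V(x_i)\,Q_i^{(J)}Q_i^{(K)}}{4\hat k_i}-4\hat k_i+(-1)^i\,\frac{4hq\,k_1k_2k_3}{a_1a_2a_3}\,,\qquad\widehat\Gamma_{ij}=\hat k_iQ_j^{(i)}-\hat k_jQ_i^{(j)}\,.\label{VWeq}
\end{equation}
They have the same structure as (\ref{bub}), and the same argument gives solutions with all $Q_i^{(J)}>0$. For example, the configuration $h=q=\hat k_i=a_3=1$, $r_{23}=2r_{12}$ is forbidden by (\ref{gap}). Yet it has a scaling solution with limiting charges
\begin{equation}
Q_1^{(2)}=1\,,\quad Q_1^{(3)}=8\,,\quad Q_2^{(1)}=2\,,\quad Q_2^{(3)}=1\,,\quad Q_3^{(1)}=5\,,\quad Q_3^{(2)}=3\,.
\end{equation}
Indeed, $(\widehat\Gamma_{12},\widehat\Gamma_{23},\widehat\Gamma_{31})=(1,2,3)$ is proportional to the separations, and the right-hand sides of (\ref{VWeq}) sum to $\frac{25}2-12-\frac12=0$.

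The gap arises because (\ref{slice}) imposes three more conditions on a three-parameter family. This leaves isolated roots, which can collide and become complex. The inequalities (\ref{gap}) say when the solution space meets that particular subspace.

\section{Global absence of closed time-like curves}\label{causal}

Fix the base, the dipole charges $\hat k_i>0$, a point $x_*$ that is not a nut, and a number $\epsilon>0$. Choose $\delta$ so that no nut lies within $6\delta$ of $x_*$. Consider any solution of the bubble equations with
\begin{equation}
N_i^{(J)}\ge0\,,\qquad|x_i-x_*|\le\delta/10\,,\qquad r_{ij}\ge\epsilon\lambda\,,\label{hyp}
\end{equation}
and with $\gamma$ large. Collinear clusters are included. All constants, including those implied by $\cO$, will depend only on the fixed data and not on $\lambda$ or $\gamma$.

The $\nu_i$ are non-negative, so (\ref{radius}) bounds them and (\ref{shape}) gives $\gamma_i=\gamma|e_i|+\cO(1)$. Since $k_iu_{i+1}\ge\gamma_i$, it follows that
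\begin{equation}
v_i=\cO(1/\gamma)\,,\qquad k_iu_{i+1}=\gamma|e_i|+\cO(1)\,.\label{uv}
\end{equation}
Because $F>0$, we also have $Z_I\ge1+u_{I+1}/r_{I+1}>0$. It remains to show that $\cQ>|\omega|^2$.

\subsection{Isolating the leading terms}

In the throat, $VZ_1Z_2Z_3$ and $T^2$ are each much larger than their difference. To display the cancellation, define
\begin{equation}
\Phi=K^1K^2K^3\,,\qquad X_I=VK^I\ell_I\,,\qquad T_0=V^2\Phi+\tfrac12\sum_IX_I\,,\qquad M=T-T_0\,.
\end{equation}
Expanding the product of the $Z_I$ in (\ref{ell}) gives
\begin{equation}
\cQ=V\ell_1\ell_2\ell_3+\tfrac14\,\cH(X)-M\Big(M+\sum_IX_I+2V^2\Phi\Big)\,,\qquad\cH(X)\equiv2\sum_{I<J}X_IX_J-\sum_IX_I^2\,.\label{Qid}
\end{equation}

Write $V_i=V(x_i)$. By (\ref{uv}), the leading part of $X_I$ is $V_1\gamma\,c_I/\lambda$, where
\begin{equation}
c_i=\frac{r_{i,i+1}}{r_i\,r_{i+1}}\,.
\end{equation}
The leading part of $\omega$ will turn out to be
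\begin{equation}
\omega_0=\frac{V_1\gamma}\lambda\sum_i\frac{n_{i+1}\times n_i}{r_i+r_{i+1}+r_{i,i+1}}\,.
\end{equation}
Let $\rho=\lambda+r_1$ and $r_*=\min_ir_i$. In Appendix \ref{appA} we show that
\begin{equation}
\cQ_0\equiv\Big(\frac{V_1\gamma}{2\lambda}\Big)^2\cH(c)\ \ge\ \frac{3\,\epsilon^2V_1^2\,\gamma^2}{4\,r_*\,\rho^3}\,,\qquad|\omega_0|^2\le\tfrac56\,\cQ_0\,.\label{lead}
\end{equation}
In Appendix \ref{appB} we show that
\begin{align}
M&=\sum_i\frac{V_i\nu_i}{2r_i}+\cO\Big(\frac\gamma\rho\Big)\,,&&r_1\le\delta\,,\label{Mest}\\
\omega&=\omega_0+\cO\Big(\Big(\frac1{\rho^2}+\frac\gamma\rho\Big)\Big(1+\log\frac\rho{r_*}\Big)\Big)\,,&&r_1\le\delta\,,\label{west}\\
T^2+|\omega|^2&=\cO\Big(V\Big(\frac1{\rho^2}+\frac{\gamma^2}{\rho^3}\Big)\Big)\,,&&r_1\ge\delta\,.\label{outest}
\end{align}

\subsection{The time function}

For $r_1\ge\delta$ there is a constant $c>0$ such that
\begin{equation}
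VZ_1Z_2Z_3\ge V\Big(1+\frac{c\gamma}\rho\Big)^3\ge V\Big(\frac{3c^2\gamma^2}{\rho^2}+\frac{c^3\gamma^3}{\rho^3}\Big)\,,
\end{equation}
and this exceeds (\ref{outest}) for large $\gamma$.

Now let $r_1\le\delta$, and call the disjoint balls $r_i<\epsilon\lambda/3$ the {\it cores}. Outside the cores every $r_i$ is comparable to $\rho$, and $\cE_I=\cO(1/\rho)$ by (\ref{E}). Therefore
\begin{equation}
\ell_I=\frac{u_{I+1}}{r_{I+1}}+\cO\Big(\frac1\rho\Big)\,,\quad X_I=\frac{V_1\gamma}\lambda c_I+\cO\Big(\frac1{\rho^2}+\frac\gamma\rho\Big)\,,\quad M=\cO\Big(\frac\gamma\rho\Big)\,,\quad\Phi=\cO\Big(\frac1{\rho^3}\Big)\,.\label{sizes}
\end{equation}
Substituting these into (\ref{Qid}) gives
\begin{equation}
\cQ=\cQ_0+\frac{V\,u_1u_2u_3}{r_1r_2r_3}+\cO\Big(\frac\gamma{r_*\rho^3}+\frac{\gamma^2}{r_*\rho^2}\Big)\,.\label{Qest}
\end{equation}

This estimate also holds inside the $i^{\rm th}$ core. There each term in (\ref{sizes}) keeps its size at $\rho\sim\lambda$, apart from a simple pole whose residue is at most of order $\lambda$ times that size. In the cubic term of (\ref{Qid}), the factor $V\ell_i$ has no pole, and differentiating its parts costs at most a factor $1/\lambda$. The error in (\ref{Qest}) is thus as stated, up to a constant multiple of $1/r_i^2$. This constant vanishes: $r_i^2\cQ\to0$ by (\ref{reg}), and the two explicit terms in (\ref{Qest}) are $\cO(1/r_i)$, the first by (\ref{Hbound}).

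Finally, $|\omega|^2\le\frac{11}{10}|\omega_0|^2+11\,|\omega-\omega_0|^2$. The first term is at most $\frac{11}{12}\cQ_0$, and by (\ref{west}) the second is within the error in (\ref{Qest}). Hence there are positive constants $c$ and $C$ such that
\begin{equation}
\cQ-|\omega|^2\ \ge\ \Big(c-\frac C\gamma\Big)\Big(\frac{\gamma^2}{r_*\rho^3}+\frac{\gamma^3}{r_*\rho^2}\Big)\,,\qquad r_1\le\delta\,.\label{final}
\end{equation}
We have therefore shown:

\medskip
{\it There is a $\gamma_0$, independent of $\lambda$, such that every solution of the bubble equations obeying (\ref{hyp}) and $\gamma\ge\gamma_0$, with $T$ and $\omega$ given by (\ref{Helm}), satisfies (\ref{stable}) everywhere.}
\medskip

This applies to the scaling solutions of Section \ref{charges}, for every shape and every holonomy, and in particular to all the configurations excluded by (\ref{gap}). It also gives causal families at exactly fixed charges: solve (\ref{cycle}) at $\lambda=0$ with large and equal $\gamma_i$, at a point where $\nabla\cR\ne0$, and apply Section \ref{scaling}. In both cases (\ref{final}) shows that the length of the throat, measured in the four-dimensional spatial metric $\cQ^{1/2}d\vec x\cdot d\vec x$, grows at least like $\log(\delta/\lambda)$.

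\section{Conclusions}\label{concl}

Almost-BPS supertubes can be placed at arbitrary points with little loss of explicit control, because their warp factors and bubble equations are rational functions of the distances. For three scaling supertubes, the background enters the shape equations through the single vector $\kappa=k_1k_2k_3\nabla V$, and its effect is to widen the triangle inequalities. This vector does not vanish as $h\to0$ with a single nut, where the base becomes flat, so it reflects the twisting of the fiber rather than the curvature. The curvature parameter $\Lambda$ does not restrict the shape of the cluster, and no value of it prevents causal scaling solutions.

Our analysis has some limits. We have left $\mu$ and $\omega$ as the convergent integrals (\ref{Helm}). Regularity is meant one species at a time, as in \cite{VW}, and we have not imposed flux quantization or studied stability. Causality has been proved only for large $\gamma$. Finally, as in \cite{VW}, we have not held fixed the differences $K^I(y_\alpha)-K^I(\infty)$, which depend on the positions and are related to Wilson lines. Fixing them would select a subspace of the families found here.

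The Poisson equation (\ref{Feq}) also appears in the composite non-BPS system \cite{BK}, so (\ref{F}) should make it possible to study non-collinear bound states of non-BPS black holes explicitly. It would also be interesting to extend the hexagon to more supertubes, along the lines of \cite{DP}, and to see whether the matrix $H$ has a meaning in a microscopic description.

\appendix

\section{The leading-order inequality}\label{appA}

Let $w_i=n_i/r_i$. The $c_i$ are the sides of the triangle with vertices $w_i$. Relabel so that $c_k$ is opposite $w_k$ and $c_1\ge c_2\ge c_3$. Since $0\le c_2+c_3-c_1\le c_3$,
\begin{equation}
3\,c_2c_3\ \le\ \cH(c)=4c_2c_3-(c_2+c_3-c_1)^2\ \le\ 4\,c_2c_3\,.\label{Hbound}
\end{equation}
We have $c_k\ge\epsilon\lambda\,r_k/(r_1r_2r_3)$ and $r_i\le\rho$, so $c_2c_3\ge\epsilon^2\lambda^2/(r_*\rho^3)$. This proves the first part of (\ref{lead}).

For cyclic $(i,j,k)$ define
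\begin{equation}
\sigma_k=|w_i|+|w_j|+c_k\,,\qquad f_k=\frac{2\,w_i\times w_j}{\sigma_k}\,,
\end{equation}
so that $|\omega_0|=\frac{V_1\gamma}{2\lambda}\,|\sum f_k|$. The length $|f_k|$ is the diameter of the incircle of the triangle $(0,w_i,w_j)$, whose perimeter is $\sigma_k$. Hence
\begin{equation}
|f_k|\le c_k\,,\qquad|f_k|\le\frac{\sigma_k}{3\sqrt3}\,.\label{incircle}
\end{equation}
With $\sigma=\max_k\sigma_k$, write
\begin{equation}
\sum_kf_k=\frac2\sigma\sum_{\rm cyclic}w_i\times w_j+\sum_k\frac{\sigma-\sigma_k}\sigma\,f_k\,.
\end{equation}

Let $\theta\ge\pi/3$ be the angle opposite $c_1$. Then $|\sum w_i\times w_j|=c_2c_3\sin\theta$, while $\sigma\ge2c_1\ge4\sqrt{c_2c_3}\,\sin\frac\theta2$. The first term is therefore at most $\sqrt{c_2c_3}\,\cos\frac\theta2\le\frac{\sqrt3}2\sqrt{c_2c_3}$.

For distinct $k,l,m$ one has $\sigma_k-\sigma_l\le c_m+c_k-c_l$. Whichever $\sigma_k$ is largest, this gives
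\begin{equation}
(\sigma-\sigma_1)+(\sigma-\sigma_2)\le2c_3\,,\qquad\sigma-\sigma_3\le2c_2\,.
\end{equation}
By (\ref{incircle}), the terms $k=1,2$ together contribute at most $2c_3/(3\sqrt3)$. For $k=3$ we use the geometric mean of the two bounds in (\ref{incircle}), together with $\sqrt{\sigma_3(\sigma-\sigma_3)}\le\sigma/2$. Altogether,
\begin{equation}
\Big|\sum_kf_k\Big|\le\bigg(\frac{\sqrt3}2+\frac2{3\sqrt3}+\frac12\sqrt{\frac2{3\sqrt3}}\,\bigg)\sqrt{c_2c_3}<1.57\,\sqrt{c_2c_3}\,.
\end{equation}
Thus $|\sum f_k|^2\le\frac52c_2c_3\le\frac56\cH(c)$, which is the second part of (\ref{lead}).

\section{Details of the estimates}\label{appB}

We use the notation of Section \ref{causal}, and set $g=\nabla V(x_1)$, $n=n_1$ and $\bar k=k_1k_2k_3$.

\subsection{The residual source}

For $r_1\le4\delta$ the function $S$ in (\ref{E}) is comparable to $\rho$. Its gradient is bounded and its second derivatives are $\cO(r_J^{-1}+r_K^{-1})$. The first form of (\ref{E}) then gives
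\begin{equation}
\cE_I=\cO(1/\rho)\,,\qquad\nabla\cE_I=\cO\big(\rho^{-1}(r_J^{-1}+r_K^{-1})\big)\,.\label{E1}
\end{equation}
For $r_1\ge\lambda$ one has $S=2a_1r_1+\cO(\lambda)$, and so
\begin{equation}
\cE_I=-2k_Jk_K\,\frac{g\cdot n}{r_1}+\cO\Big(\frac\lambda{\rho^2}+1\Big)\,.\label{E2}
\end{equation}
These expansions may be differentiated, each derivative costing a factor $1/\rho$.

The standard two-center angular momentum vector obeys
\begin{equation}
\nabla\times\frac{2\,n_j\times n_i}{r_{ij}\,(r_i+r_j+r_{ij})}=\frac1{r_j}\nabla\frac1{r_i}-\frac1{r_i}\nabla\frac1{r_j}-\frac1{r_{ij}}\nabla\Big(\frac1{r_i}-\frac1{r_j}\Big)\,,
\end{equation}
and it is divergence-free because it is azimuthal and axisymmetric. The last term cancels in the cyclic sum that defines $\omega_0$. With $\tilde\ell_I=V\ell_I-V_1\gamma|e_I|/(k_Ir_{I+1})$ we obtain
\begin{equation}
P\equiv W-\nabla T_0-\nabla\times\omega_0=\tfrac12\sum_I\big(\tilde\ell_I\nabla K^I-K^I\nabla\tilde\ell_I\big)-2V\Phi\,\nabla V\,.\label{P}
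\end{equation}
Since $\nabla^2\ell_I=-2\nabla V\cdot\nabla(K^JK^K)$, its divergence away from the supertubes is
\begin{equation}
\nabla\cdot P=-\sum_IK^I\,\nabla V\cdot\nabla\ell_I-2\,|\nabla V|^2\,\Phi\,.\label{divP}
\end{equation}

By (\ref{uv}), the function $Vu_{I+1}-V_1\gamma|e_I|/k_I$ that multiplies $1/r_{I+1}$ in $\tilde\ell_I$ is $\cO(1+\gamma\rho)$ and has gradient $\cO(\gamma)$. Inserting (\ref{E2}) into (\ref{P}) and (\ref{divP}) gives, for $\lambda\le r_1\le4\delta$,
\begin{align}
P&=V_1\bar k\,\frac{g-3(g\cdot n)\,n}{r_1^3}+\cO\Big(\frac\lambda{\rho^4}+\frac\gamma{\rho^2}\Big)\,,\label{P1}\\
\nabla\cdot P&=\frac{\beta\,g\cdot n+4\bar k\,\big(|g|^2-3(g\cdot n)^2\big)}{r_1^3}+\cO\Big(\frac{\gamma\lambda}{\rho^4}+\frac\gamma{\rho^2}\Big)\,,\label{P2}
\end{align}
where $\beta=\sum_Ik_I(u_{I+1}+v_{I-1})=\cO(\gamma)$. The explicit terms contain only spherical harmonics of degree one and two. A spherically symmetric term would have produced a factor $\log(\rho/\lambda)$ and spoiled the uniformity in $\lambda$.

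For $r_1\le\lambda$ and outside the cores, $P$ and $\nabla\cdot P$ are bounded by the error terms in (\ref{P1}) and (\ref{P2}). In the $i^{\rm th}$ core, (\ref{E1}) and the bubble equation (\ref{bub0}) give
\begin{align}
P&=\tfrac12V_i\nu_i\,\nabla\frac1{r_i}+\cO\Big(\frac{1+\gamma\lambda}{\lambda^2\,r_i}\Big)\,,\label{P3}\\
\nabla\cdot P&=-2\pi V_i\nu_i\,\delta^3(x-x_i)+p_i\cdot\nabla\frac1{r_i}+\cO\Big(\frac\gamma{\lambda^2r_i}\Big)\,,\label{P4}
\end{align}
where $p_i$ is a constant vector of size $\cO(\gamma/\lambda)$.

\subsection{The integrals}

Let $\chi(r_1)$ be a smooth cut-off, equal to 1 for $r_1\le\delta$ and to 0 for $r_1\ge2\delta$. Then
\begin{equation}
W=\nabla(\chi T_0)+\nabla\times\omega_0+\chi P+P'\,,\qquad P'=(1-\chi)(W-\nabla\times\omega_0)-T_0\nabla\chi\,.
\end{equation}
In (\ref{Helm}) the first two terms contribute exactly $\chi T_0$ to $T$ and $\omega_0$ to $\omega$.

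The contribution of $\chi P$ to $T$ is the Newtonian potential of $\nabla\cdot(\chi P)$. For a spherical harmonic ${\cal Y}_m$ of degree $m\ge1$, the potential of $\chi\,{\cal Y}_m/r_1^3$, restricted to $r_1\ge\lambda$, is proportional to
\begin{equation}
{\cal Y}_m(n)\int_\lambda^{2\delta}\chi(s)\,\frac{\min(s,r_1)^m}{\max(s,r_1)^{m+1}}\,\frac{ds}s\,.\label{multi}
\end{equation}
This is $\cO(1/\rho)$ and its gradient is $\cO(1/\rho^2)$. The explicit term in (\ref{P2}) therefore contributes $\cO(\gamma/\rho)$. The same multipole expansion shows that the $p_i$ term in (\ref{P4}) contributes $\cO(|p_i|\min(1,\lambda^2/r_i^2))=\cO(\gamma/\rho)$. The error terms and $\nabla\chi\cdot P$, estimated in absolute value, also give $\cO(\gamma/\rho)$. The delta functions give the poles in (\ref{Mest}).

Next consider the contribution of $\chi P$ to $\omega$. By (\ref{multi}), the explicit term in (\ref{P1}) gives $\cO(1/\rho^2)$. The explicit term in (\ref{P3}) is radial in the core and gives nothing. The errors $\lambda/\rho^4$ and $\gamma/\rho^2$, integrated against $|x-z|^{-2}$, give $\cO(1/\rho^2)$ and $\cO(\gamma/\rho)$. The error in (\ref{P3}) gives at most the sum of these times $1+\log(\rho/r_*)$.

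These bounds hold for all $r_1\le4\delta$. Beyond $r_1=2\delta$ the contributions of $\chi P$ are harmonic, and they have no monopole term because the kernels in (\ref{Helm}) decay like $|x|^{-2}$. They are $\cO(\gamma)$ on the sphere $r_1=3\delta$, and so they are $\cO(\gamma/\rho^2)$ throughout $r_1\ge\delta$. The same is true of $\chi T_0$ and $\omega_0$.

Finally, $P'$ is supported in $r_1\ge\delta$, where $Z_I=1+\cO(\gamma/\rho)$ by (\ref{F}) and (\ref{Z}). Hence $|P'|=\cO\big(V(\rho^{-2}+\gamma\rho^{-3})\big)$. Integrating this against $|x-z|^{-2}$ bounds its contributions to $T$ and $\omega$ by a constant times
\begin{equation}
\sqrt V\,\Big(\frac1{\delta+\rho}+\frac\gamma{(\delta+\rho)^{3/2}}\Big)\,,
\end{equation}
where $\sqrt V$ absorbs a logarithm at each nut and the exponent $\frac32$ absorbs one at infinity. Adding all the contributions gives (\ref{Mest}), (\ref{west}) and (\ref{outest}).

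\begin{thebibliography}{99}

\bibitem{DM} F.~Denef and G.~W.~Moore, ``Split states, entropy enigmas, holes and halos,'' arXiv:hep-th/0702146.

\bibitem{BWW} I.~Bena, C.-W.~Wang and N.~P.~Warner, ``Plumbing the abyss: Black ring microstates,'' arXiv:0706.3786.

\bibitem{DP} P.~Descombes and B.~Pioline, ``On the existence of scaling multi-centered black holes,'' arXiv:2110.06652.

\bibitem{GK} K.~Goldstein and S.~Katmadas, ``Almost BPS black holes,'' arXiv:0812.4183.

\bibitem{BDGRW} I.~Bena, G.~Dall'Agata, S.~Giusto, C.~Ruef and N.~P.~Warner, ``Non-BPS black rings and black holes in Taub-NUT,'' arXiv:0902.4526.

\bibitem{BGRW} I.~Bena, S.~Giusto, C.~Ruef and N.~P.~Warner, ``Multi-center non-BPS black holes -- the solution,'' arXiv:0908.2121.

\bibitem{Bossard} G.~Bossard, ``Octonionic black holes,'' arXiv:1203.0530, Appendix A.

\bibitem{BK} G.~Bossard and S.~Katmadas, ``Non-BPS walls of marginal stability,'' arXiv:1309.3236, Section 4.3.

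\bibitem{BBHLM} I.~Bah, I.~Bena, P.~Heidmann, Y.~Li and D.~R.~Mayerson, ``Gravitational footprints of black holes and their microstate geometries,'' arXiv:2104.10686.

\bibitem{ST} J.~Sakamoto and S.~Tomizawa, ``Monodromy-matrix description of extremal multi-centered black holes,'' arXiv:2604.05696.

\bibitem{VW} O.~Vasilakis and N.~P.~Warner, ``Mind the gap: Supersymmetry breaking in scaling, microstate geometries,'' arXiv:1104.2641.

\bibitem{BBRW} I.~Bena, N.~Bobev, C.~Ruef and N.~P.~Warner, ``Supertubes in bubbling backgrounds: Born-Infeld meets supergravity,'' arXiv:0812.2942.

\bibitem{BGL} P.~Berglund, E.~G.~Gimon and T.~S.~Levi, ``Supergravity microstates for BPS black holes and black rings,'' arXiv:hep-th/0505167.

\bibitem{Fock} V.~Fock, {\it The Theory of Space, Time and Gravitation}, Pergamon (1959).

\bibitem{HK} J.-C.~Hausmann and A.~Knutson, ``Polygon spaces and Grassmannians,'' Enseign.\ Math.\ {\bf 43} (1997) 173.

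\bibitem{Horn} A.~Horn, ``Doubly stochastic matrices and the diagonal of a rotation matrix,'' Amer.\ J.\ Math.\ {\bf 76} (1954) 620.

\end{thebibliography}

\end{document}
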